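\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\sa{{\rm sa}}
\def\Ad{{\rm Ad}}
\def\SL{{\rm SL}}
\def\Spec{{\rm Spec}}
\def\Tr{{\rm Tr}}
\def\diag{{\rm diag}}

\title[Solvmanifolds and the dry Ten Martini problem]{Solvmanifolds and the dry Ten Martini problem for generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Harper operator of a 3-dimensional solvmanifold, at any irrational magnetic flux $\theta$, has Cantor spectrum after the addition of a generic potential from the noncommutative torus of the fibers. Moreover, every gap allowed by $K$-theory is open: the gap labels are exactly the points of $\Z+\Z\theta$ in $(0,1)$. The hopping between different fibers is not perturbed. This applies in particular to the noncommutative tori with real multiplication, with the action of the units of a real quadratic field. The proof uses Rokhlin towers for this action and a method for rescaling Lagrangian solutions of Schr\"odinger equations with coefficients in a $C^*$-algebra.
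\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1976 Hofstadter \cite{Hof} found numerically that the spectrum of an electron on the square lattice, in a magnetic field of irrational flux $\theta$, looks like a Cantor set. Proving this became known as the Ten Martini problem, which was settled by Avila and Jitomirskaya \cite{AJ}. Noncommutative geometry suggests a sharper question. Each gap is labelled by the trace of a projection in the noncommutative torus, hence by a point of $\Z+\Z\theta$ (see \cite{Bel}), and the ``dry'' Ten Martini problem asks whether all these labels occur. Marcolli and Mathai \cite{MM} considered such questions for other discrete groups.

\medskip

In her study of the Shimizu $L$-function and of Manin's real multiplication program \cite{Man}, Marcolli \cite{Mar} introduced a Harper operator for the 3-dimensional solvmanifold of a real quadratic field. It belongs to the crossed product of a noncommutative torus by the group of units, and she used the range of the trace on the $K$-theory of this algebra to constrain its gaps. For irrational $\theta$ this range is dense, so it allows a Cantor spectrum. We address here the converse question, of whether the allowed gaps open.

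\medskip

There are reasons to expect that they do not. The operator describes a stack of two-dimensional layers, and hopping between layers tends to close small gaps. For a flat stack there are finitely many gaps, whatever potential one puts in the layers. For the solvmanifold at zero flux one obtains Schr\"odinger operators driven by a hyperbolic toral automorphism (see \cite{KV}), and these have no gaps at all \cite{DF}.

We show that a hyperbolic monodromy and an irrational flux together produce the opposite behavior. For a generic potential in the noncommutative torus the spectrum is a Cantor set and all the labels occur (Theorem \ref{main}). In particular, any finite set of labels can be opened by an arbitrarily small potential of finite range.

\medskip

The closest earlier result is the theorem of Avila, Bochi and Damanik \cite{ABD1}, \cite{ABD2}, which gives generic Cantor spectrum and generic gap opening for scalar Schr\"odinger operators over a class of strictly ergodic systems. We borrow their strategy of designing a perturbation on long orbit segments and assembling it with Rokhlin towers. In our case the transfer matrices have entries in a simple infinite dimensional $C^*$-algebra, and infinitely many channels have to be closed at once, uniformly in norm. It is also known that the crossed product has real rank zero \cite{OP}, \cite{BCHL}, so that a generic self-adjoint element of the whole algebra has totally disconnected spectrum. That approximation changes the hopping between layers at all distances. Here the hopping is kept fixed.

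\smallskip

We describe the setting and state the theorem in \S\ref{Ssetting}. In \S\ref{Stowers} we construct approximately central Rokhlin towers, by combining arguments of Berg \cite{Berg} and Kishimoto \cite{Kis} with the fact that multiplication by an integer commutes with the units. In \S\ref{Scontrol} we show that a small change of the potential on sixteen consecutive layers can multiply any Lagrangian solution by a fixed scalar larger than one. We use this in \S\ref{Sgap} to open a gap at any energy. There is a possible obstruction in $K_1$, which vanishes because the monodromy is hyperbolic. In \S\ref{Slabels} we adjust the label of the gap.

\smallskip

The result concerns generic potentials in the norm topology. It does not decide whether the Harper operator with zero potential has infinitely many gaps. The method gives no control on derivatives, so it also leaves open the case of generic smooth potentials.

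\section{Harper operators on 3-dimensional solvmanifolds}\label{Ssetting}

Let $\varphi\in\SL_2(\Z)$ satisfy $|\Tr\,\varphi|>2$, and let $\theta$ be irrational. The case of real multiplication is the one where $\theta$ is quadratic and $\varphi$ is the matrix of a totally positive unit $\epsilon\neq1$ acting on $\Z+\Z\theta$. We do not need to assume any relation between $\theta$ and $\varphi$.

\subsection{The twisted group algebra}

The noncommutative torus $\cA=\cA_\theta$ is the universal $C^*$-algebra generated by unitaries $R_\lambda$, for $\lambda\in\Z^2$, with
$$ R_\lambda R_\eta=e^{\pi i\theta\,\lambda\wedge\eta}R_{\lambda+\eta}. $$
It has an automorphism $\alpha(R_\lambda)=R_{\lambda\varphi}$. The crossed product $\cB=\cA\rtimes_\alpha\Z$ is the twisted group $C^*$-algebra of $\Z^2\rtimes_\varphi\Z$, the fundamental group of the solvmanifold (\cite{Mar}, \S4.3). We write $W\in\cB$ for the unitary with $WxW^*=\alpha(x)$, and $\E:\cB\to\cA$ for the conditional expectation. The canonical trace $\tau=\tau\circ\E$ is faithful.

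With $U=R_{(0,1)}$ and $V=R_{(1,0)}$, the Harper operator with potential $a\in\cA_\sa$ is
\begin{equation}\label{Harper}
\cH_a=U+U^*+V+V^*+W+W^*+a .
\end{equation}
Its integrated density of states is $N_a(E)=\tau({\bf 1}_{(-\infty,E]}(\cH_a))$. A gap is a bounded component of $\R\smallsetminus\Spec(\cH_a)$, and its label is the value of $N_a$ on it.

\subsection{The range of the trace and the gaps}

The automorphism $\alpha$ acts on $K_1(\cA)=\Z^2$ by $\varphi$, and $1-\varphi$ is injective. The Pimsner--Voiculescu sequence \cite{PV} then shows that $K_0(\cA)\to K_0(\cB)$ is onto. Thus, as in \cite{BCHL},
\begin{equation}\label{range}
\tau(K_0(\cB))=\Z+\Z\theta .
\end{equation}
(Proposition 6.3 of \cite{Mar} has $\theta/(\theta'-\theta)$ in place of $\theta$, with $\theta'$ the Galois conjugate. That number is the flux per unit area in $\R^2$, while the trace is determined by the flux per fundamental domain.)

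All gap labels lie in the group \eqref{range}. Our main result is the generic converse.

\begin{thm}\label{main}
There is a dense $G_\delta$ set of potentials $a\in\cA_\sa$ for which $\Spec(\cH_a)$ is a Cantor set and every point of $(\Z+\Z\theta)\cap(0,1)$ is the label of a gap.
\end{thm}

Neither hypothesis can simply be omitted. If $\theta$ is rational with denominator $q$, then \eqref{range} allows at most $q-1$ gaps. If $\varphi=1$, then $W$ is central and the spectrum is a union of intervals of length $4$.

\subsection{Properties of the noncommutative torus}\label{Sfacts}

We use the following known results.
\begin{enumerate}
\item[(A1)] The algebra $\cA$ is simple and has a unique tracial state. It is a unital inductive limit of circle algebras, that is, of finite direct sums of algebras $M_N(C(S^1))$, and it has real rank zero \cite{EE}. Thus self-adjoint elements with finite spectrum are dense in $\cA_\sa$, and hereditary subalgebras have approximate units of projections \cite{BP}.
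\item[(A2)] Projections in $\cA$ with the same trace are equivalent. A projection $p$ has subprojections of every trace in $(\Z+\Z\theta)\cap[0,\tau(p)]$ \cite{Rie1}.
\item[(A3)] Invertible elements are dense in $\cA$ \cite{Put}. Consequently, for every projection $q\neq0$, the natural map from the group of components of the unitary group of $q\cA q$ to $K_1(\cA)$ is an isomorphism \cite{Rie2}.
\item[(A4)] Every unitary in the identity component is a limit of unitaries with finite spectrum \cite{Lin}.
\item[(A5)] For all $N\geq1$ and $\eta>0$ there are orthogonal projections $p_0,\dots,p_{N-1}\in\cA$ with $\|\alpha(p_j)-p_{j+1}\|<\eta$ for $j<N-1$ and $\tau(\sum p_j)>1-\eta$.
\end{enumerate}
Statement (A5) is part of the tracial Rokhlin property. By \cite{OP} (see also \cite{BCHL}), an automorphism of $\cA$ has this property if no nonzero power is inner on the weak closure in the trace representation. This holds for $\alpha$: a unitary implementing $\alpha^n$ is fixed by $\alpha^n$, hence scalar, since $\varphi^n$ has no finite orbit in $\Z^2\smallsetminus\{0\}$.

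Since the trace is faithful, one-sided inverses in $M_n(\cA)$ are two-sided. We also note the following consequence of (A1):
\begin{equation}\label{push}
\text{for $x\in\cA_\sa$ and $\delta>0$ there is $b\in\cA_\sa$ with $\|b\|\leq\delta$ and $|x+b|\geq\delta/2$.}
\end{equation}
Indeed, one approximates $x$ within $\delta/2$ by an element with finite spectrum and moves each eigenvalue away from zero by $\delta/2$.

\subsection{Jacobi operators and transfer matrices}

For $v\in\cA_\sa$ we set
$$ \cL_v=v-W-W^*,\qquad \nu(v)=\tau({\bf 1}_{[0,\infty)}(\cL_v)). $$
For $v=E-U-U^*-V-V^*-a$ we have $\cL_v=E-\cH_a$ and $\nu(v)=N_a(E)$. The function $\nu$ is monotone in $v$.

For a bounded sequence ${\bf v}=(v_k)_{k\in\Z}$ in $\cA_\sa$ we define an operator on the Hilbert module $\ell^2(\Z,\cA)$ by
$$ (\cL({\bf v})\psi)_k=v_k\psi_k-\psi_{k+1}-\psi_{k-1}. $$
The regular representation of $\cB$, given by $(x\psi)_k=\alpha^k(x)\psi_k$ and $(W\psi)_k=\psi_{k+1}$, is faithful. It identifies $\cL_v$ with the operator of the sequence $v_k=\alpha^k(v)$, and $\E$ with the matrix entry $(0,0)$. We say that ${\bf v}$ is {\em $p$-periodic} if $v_{k+p}=\alpha^p(v_k)$ for all $k$.

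We write column vectors as $(x;y)$. Solutions of $\cL({\bf v})\psi=0$ satisfy $(\psi_{k+1};\psi_k)=S(v_k)(\psi_k;\psi_{k-1})$, where
$$ S(v)=\begin{pmatrix}v&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&v\\0&1\end{pmatrix}J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. $$
These matrices lie in the group $\cG=\{T\in M_2(\cA)\,|\,T^*JT=J\}$, in which $\|T^{-1}\|=\|T\|$. The matrix $S(v)$ is joined to the identity by a path in $\cG$ of matrices of norm at most $1+\|v\|$.

A {\em Lagrangian frame} is a column $\Psi=(x;y)$ over $\cA$ such that $\Psi^*\Psi$ is invertible and $\Psi^*J\Psi=0$. It is {\em normalized} if $\Psi^*\Psi=1$. In that case the matrix $(\Psi,J\Psi)$ is a unitary element of $\cG$. For any Lagrangian frame we have $|x\pm iy|^2=\Psi^*\Psi$, so that
$$ u(\Psi)=(x+iy)(x-iy)^{-1} $$
is unitary. It determines $\Psi$ up to right multiplication by an invertible element. We call $\Psi$ {\em trivial} if $[u(\Psi)]=0$ in $K_1(\cA)$. Triviality is preserved by homotopies, hence by the matrices $S(v)$.

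\section{Rokhlin towers for the action of the units}\label{Stowers}

We fix a free ultrafilter $\omega$ and write $\cA_\omega\subset\cB_\omega$ for the norm ultrapowers, to which $\alpha$, $\tau$ and $\E$ extend. Let $\cF=\cA_\omega\cap\cA'$. Uniqueness of the trace on $\cA$ gives
\begin{equation}\label{indep}
\tau(xb)=\tau(x)\tau(b),\qquad x\in\cF,\ b\in\cB .
\end{equation}
We use the standard diagonal argument: a countable system of norm and trace conditions on bounded variables, which has approximate solutions in $\cA_\omega$ to any accuracy, has an exact solution.

\subsection{Invariant matrix algebras}

Let $Z_d\in M_d(\C)$ be the cyclic shift. The proof of the following lemma is Berg's technique \cite{Berg}.

\begin{lem}\label{matrix}
For every $d$ there is a $*$-homomorphism $\iota:M_d(\C)\to\cA_\omega$ with $\alpha\circ\iota=\iota\circ\Ad\,Z_d$ and $\tau(\iota(1))=1$.
\end{lem}

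\proof Take $l\geq2$, and set $m=dl^2$ and $N=m+l+1$. By (A5) there is a projection $p\in\cA_\omega$ of trace $1/N$ such that $p,\dots,\alpha^{N-1}(p)$ are orthogonal. By (A2) there is $x$ with $x^*x=p$ and $xx^*=\alpha(p)$. Set $x_0=p$ and $x_j=\alpha^{j-1}(x)\cdots\alpha(x)x$. The elements $E_{ij}=x_ix_j^*$ are matrix units for a copy of $M_N(\C)$, and $\alpha(E_{ij})=E_{i+1,j+1}$ for $i,j\leq N-2$.

In terms of the standard basis $(\delta_j)$ of $\C^N$, define
$$ \xi_j=\sin\Big(\frac{\pi j}{2l}\Big)\delta_j+\cos\Big(\frac{\pi j}{2l}\Big)\delta_{j+m}\quad(0\leq j<l),\qquad \xi_j=\delta_j\quad(l\leq j<m). $$
These vectors are orthonormal. The shift $\delta_j\mapsto\delta_{j+1}$ sends $\xi_j$ to $\xi_{j+1}$, with indices modulo $m$, up to mutually orthogonal errors of norm at most $\pi/2l$. They therefore define a copy of $M_m(\C)$ on which $\alpha$ is within $\pi/l$ of $\Ad\,Z_m$. Its unit has trace $m/N$.

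Comparing eigenvalues, we see that $Z_m$ is unitarily equivalent to $Z_d\otimes Z'$ for some unitary $Z'$. We restrict to $M_d(\C)\otimes1$ and let $l\to\infty$.
\endproof

\subsection{Central towers}

\begin{prop}\label{towers}
For every $n\geq1$ there are projections $e_j$ $(j\in\Z/n\Z)$ and $f_j$ $(j\in\Z/(n+1)\Z)$ in $\cF$ with
$$ \sum e_j+\sum f_j=1,\qquad\alpha(e_j)=e_{j+1},\qquad\alpha(f_j)=f_{j+1},\qquad\tau(e_j)=1/n. $$
For every $t\in[0,1]$ there is an $\alpha$-invariant projection of trace $t$ in $\cF$.
\end{prop}

\proof We first find approximate solutions in $\cA_\omega$, without asking them to be central. For the second statement we use the spectral projections of $\iota(Z_d)$ with $d$ large.

For the first statement we follow Kishimoto \cite{Kis}. Take a large $m\equiv n$ modulo $n(n+1)$, so that $n$ divides $m$ and $n+1$ divides $m+1$. Apply Lemma \ref{matrix} with $d=m^2$, and denote the images of the matrix units by $E_{ij}$. The projections $g_j=\sum_{i<m}E_{im+j,im+j}$, for $0\leq j<m$, are cyclically permuted by $\alpha$. The remainder $r=1-\sum g_j$ is invariant and has trace zero. By (A2) there is $s$ with $s^*s=r$ and $ss^*\leq E_{00}$. Set
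$$ s_j=m^{-1/2}\sum_{i=0}^{m-1}\alpha^{im+j}(s)\quad(0\leq j<m),\qquad s_\infty=r. $$
For $0\leq j<m$ we have $s_j^*s_j=r$ and $s_js_j^*\leq g_j$. Moreover $\alpha(s_j)=s_{j+1}$ for $j<m-1$, and $\|\alpha(s_{m-1})-s_0\|\leq2m^{-1/2}$. Hence the $s_is_j^*$ define a $*$-homomorphism of $M_{m+1}(\C)$ which intertwines $\Ad(Z_m\oplus1)$ and $\alpha$ up to $O(m^{-1/2})$.

The eigenvalues of $Z_m\oplus1$ are $e^{2\pi ij/m}$ for $0\leq j\leq m$. So this matrix is within $2\pi/m$ of a unitary conjugate of $Z_{m+1}$, which cyclically permutes $m+1$ minimal projections. We sum their images over residue classes modulo $n+1$ to get the $f_j$. We sum the projections $g_i-s_is_i^*$ over residue classes modulo $n$ to get the $e_j$. The required relations hold up to $O(m^{-1/2})$.

By taking representatives we obtain approximate solutions in $\cA$ itself. It remains to make them central. By Weyl's equidistribution theorem there are integers $q_i$ with $q_i\theta\to0$ modulo $1$ and $q_i^2\theta\to\theta$ modulo $2$. The elements $(R_{q_i\lambda})_i$ of $\cA_\omega$ commute with $\cA$ and satisfy the defining relations of $\cA$. They give a unital $*$-homomorphism $\cA\to\cF$, which commutes with $\alpha$ and preserves the trace. It carries approximate solutions in $\cA$ to approximate solutions in $\cF$, and the diagonal argument concludes the proof.
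\endproof

\subsection{From periodic sequences to potentials}

The towers allow us to perturb the different layers independently.

\begin{lem}\label{transfer}
Let $v\in\cA_\sa$. Let ${\bf v}$ be $n$-periodic and ${\bf v}'$ be $(n+1)$-periodic, with $v_k$ and $v_k'$ within $\delta$ of $\alpha^k(v)$ for all $k$. If $\cL({\bf v})$ and $\cL({\bf v}')$ are invertible, then there is $u\in\cA_\sa$ with $\|u-v\|\leq\delta$ such that $\cL_u$ is invertible.

If, moreover, a diagonal entry of $\cL({\bf v})^{-1}$ has spectrum in $(-\infty,\gamma)$, one can arrange that $\E(\cL_u^{-1})$ also has spectrum there.
\end{lem}

Here and below, ``has spectrum in'' a set means that the spectrum meets that set.

\proof Consider the element of $\cA_\omega$ given by
$$ \tilde u=\sum_{j\in\Z/n\Z}\alpha^{-j}(v_j)\,e_{-j}+\sum_{j\in\Z/(n+1)\Z}\alpha^{-j}(v_j')\,f_{-j}. $$
It satisfies $\|\tilde u-v\|\leq\delta$ and $\alpha^k(\tilde u)e_i=\alpha^i(v_{k-i})e_i$.

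In the regular representation of $\cA_\omega\rtimes\Z$, multiplication by $e_i$ at every site commutes with $\cL_{\tilde u}$. On the range of this projection, $\cL_{\tilde u}$ is a translate of the image of $\cL({\bf v})$ under the homomorphism $x\mapsto\alpha^i(x)e_i$. The same holds for $f_i$ and ${\bf v}'$. Hence $\cL_{\tilde u}$ is invertible in $\cA_\omega\rtimes\Z$, and therefore in $\cB_\omega$.

The homomorphisms $x\mapsto\alpha^i(x)e_i$ are injective, since $\cA$ is simple and $e_i\neq0$. So the spectrum of $\E(\cL_{\tilde u}^{-1})$ contains the spectrum of every diagonal entry of $\cL({\bf v})^{-1}$. We take for $u$ a suitable term of a sequence representing $\tilde u$.
\endproof

\section{Rescaling Lagrangian solutions}\label{Scontrol}

A small change in each factor of a long product of operators can have an unpredictable effect on the smallest singular value. We avoid this by using only perturbations that multiply a given solution by a scalar.

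\subsection{Generators of circle algebras}

The {\em rational subalgebra} generated by a subset of a unital $C^*$-algebra is the smallest unital subalgebra that contains this subset and is closed under taking inverses, when they exist. It need not be closed under adjoints.

\begin{lem}\label{generate}
In a circle algebra $\cC$, the triples $(z_1,z_2,z_3)$ that generate a dense rational subalgebra are dense in $\cC^3$.
\end{lem}

\proof Let $X$ be the spectrum of $\cC$, a finite union of circles. Matrices with a repeated eigenvalue form a set of real codimension two. So we can perturb $z_1$ to a smooth function with simple eigenvalues at every $x\in X$. The eigenvalues define a finite covering $\Sigma\to X$, and
$$ z_1(x)=\sum_{\sigma\mapsto x}\zeta(\sigma)\pi_\sigma, $$
where $\zeta:\Sigma\to\C$ and the rank one idempotents $\pi_\sigma$ are smooth. Keeping the $\pi_\sigma$ fixed, we perturb $\zeta$ to an immersion with finitely many double points and no triple points.

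Let $\cY$ be the closure of the rational subalgebra. The set $\Gamma=\zeta(\Sigma)$ has area zero. By the Hartogs--Rosenthal theorem \cite{Gam}, rational functions with poles outside $\Gamma$ are dense in $C(\Gamma)$. Hence $\cY$ contains $f(z_1)=\sum f(\zeta(\sigma))\pi_\sigma$ for every $f\in C(\Gamma)$.

The map $y\mapsto(\pi_\sigma y(x)\pi_{\sigma'})$ identifies $\cC$, with an equivalent norm, with the continuous sections of a complex line bundle on the compact one-dimensional manifold $\Sigma\times_X\Sigma$. Multiplying on the left and right by the $f(z_1)$, we see that $\cY$ is a module over $C(\Gamma\times\Gamma)$, acting through
$$ \zeta\times\zeta:\Sigma\times_X\Sigma\to\Gamma\times\Gamma . $$
The fibers of this map have at most two points, and only finitely many have two.

We perturb $z_2$ to a nowhere vanishing section, and $z_3$ so that it is linearly independent of $z_2$ on each two-point fiber. Any section then agrees on each fiber with a linear combination of $z_2$ and $z_3$. A partition of unity on $\Gamma\times\Gamma$ gives $\cY=\cC$.
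\endproof

\subsection{Variation of the transfer matrix}

For ${\bf v}=(v_0,\dots,v_{15})\in\cA_\sa^{16}$, with the maximum norm, we write
$$ T({\bf v})=T_+({\bf v})S(v_0),\qquad T_+({\bf v})=S(v_{15})\cdots S(v_1). $$
Define rows $\Phi_k$ by $\Phi_0=(0,1)$, $\Phi_1=(1,0)$ and $\Phi_{k+1}+\Phi_{k-1}=v_k\Phi_k$. Using $S(v)^{-1}\diag(b,0)=-J\,\diag(b,0)$, and $T^{-1}J=JT^*$ for $T\in\cG$, one finds that the derivative of $T$ in the direction ${\bf b}\in\cA_\sa^{16}$ is
\begin{equation}\label{derivative}
dT({\bf b})=-T_+\,J\,Q({\bf b})\,S(v_0),\qquad Q({\bf b})=\sum_{k=0}^{15}\Phi_k^*b_k\Phi_k .
\end{equation}

\begin{lem}\label{rangeQ}
For a dense set of points of $\cA_\sa^{16}$ the following holds on a ball around the point. There are bounded Lipschitz functions ${\bf v}\mapsto w\in\cA_\sa$, with $w\geq1/2$, and ${\bf v}\mapsto\Theta$, with values in the bounded real linear maps $\cA_\sa^3\to\cA_\sa^{16}$, such that
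$$ Q(\Theta(x,y,z))=\begin{pmatrix}x&yw\\wy&z\end{pmatrix}. $$
\end{lem}

\proof The terms $k=0,1$ of $Q$ give all diagonal self-adjoint matrices. For the off-diagonal part, set
$$ B_k(x)=\Phi_k^*x\Phi_{k+1}+\Phi_{k+1}^*x^*\Phi_k,\qquad x\in\cA. $$
For $1\leq k\leq14$ and $b\in\cA_\sa$, the recurrence gives
\begin{align*}
B_{k-1}(x)+B_k(x^*)&=\Phi_k^*(x^*v_k+v_kx)\Phi_k,\\
B_k(v_kb)&=\Phi_k^*v_kbv_k\Phi_k+\Phi_{k+1}^*b\Phi_{k+1}-\Phi_{k-1}^*b\Phi_{k-1}.
\end{align*}
Write $x\equiv x'$ when $B_0(x-x')$ is in the range of $Q$. By the first identity, $B_k(x)-B_0(x)$ is in this range for even $k$. By the second, $v_kb\equiv0$ for $k=2,4,\dots,14$. Thus these seven elements $v_k$ belong to
$$ \cV=\{w\in\cA\,|\,wq\equiv-w^*q^*\ \text{ for all }q\in\cA\}. $$
This is a complex subspace of $\cA$, closed under adjoints.

Let $w_1,w_2,w_3\in\cV$, with $w_2$ invertible, and set $y=w_2^{-1}$. Then $qy=w_2(yqy)\equiv-q^*y^*$ for all $q$. It follows that
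$$ w_1yw_3q\equiv-w_1^*q^*w_3^*y^*\equiv w_3qw_1y\equiv-w_3^*y^*w_1^*q^*, $$
so that $w_1w_2^{-1}w_3\in\cV$. Hence, if $v_2$ is invertible, $v_2^{-1}\cV$ is a unital algebra closed under inverses. It contains
$$ z_j=v_2^{-1}(v_{4j}+iv_{4j+2}),\qquad j=1,2,3. $$

By (A1), after a small perturbation, $v_2,v_4,\dots,v_{14}$ come from a circle algebra $\cC$ in which $v_2$ is invertible. The $z_j$ can be varied freely in $\cC$ by varying $v_4,\dots,v_{14}$. By Lemma \ref{generate} we can assume that $v_2^{-1}$ is in the closure of the rational subalgebra they generate. Then $\cV$ contains an element within $1/4$ of the identity. Let $w$ be its real part. We have $wy\equiv0$ for all $y\in\cA_\sa$, which gives the off-diagonal part.

The element $w$ is a fixed noncommutative rational expression in the $v_k$. Each congruence above comes with an explicit preimage under $Q$, which is real linear in $q$ and rational in the $v_k$, and only finitely many congruences are used. These formulae define $\Theta$. The finitely many inverses that occur exist and are bounded on a small ball, so $w$ and $\Theta$ are bounded and Lipschitz there.
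\endproof

\begin{prop}\label{rescale}
For ${\bf v}$ in a dense subset of $\cA_\sa^{16}$, and for every $\delta>0$, there is $\kappa>0$ with the following property. For every Lagrangian frame $\Psi$ there is ${\bf v}'$ with $\|{\bf v}'-{\bf v}\|\leq\delta$ and
$$ T({\bf v}')\Psi=e^\kappa\,T({\bf v})\Psi . $$
\end{prop}

\proof We work on a ball as in Lemma \ref{rangeQ}. At each of its points set $g=\diag(w^{-1/2},w^{1/2})\in\cG$ and $\Psi_1=S(v_0)\Psi$. Let $\Pi\in M_2(\cA)$ be the orthogonal projection onto the range of the Lagrangian frame $g\Psi_1$, so that $\Pi J\Pi=0$.

The matrix $J\Pi-\Pi J$ is self-adjoint of norm at most $2$, and both its off-diagonal entries equal $\Pi_{11}-\Pi_{22}$. Therefore
$$ P=g^*(J\Pi-\Pi J)g $$
has the form in Lemma \ref{rangeQ}, with $y=w^{-1/2}(\Pi_{11}-\Pi_{22})w^{-1/2}$. It satisfies $P\Psi_1=g^*Jg\Psi_1=J\Psi_1$.

Applying $\Theta$, we obtain a Lipschitz vector field ${\bf b}$ on the ball with $Q({\bf b})=P$. Its norm is bounded independently of $\Psi$. By \eqref{derivative},
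$$ dT({\bf b})\Psi=-T_+J^2\Psi_1=T\Psi . $$
The integral curve starting at the center exists, and stays within $\delta$ of it, for a time $\kappa>0$ independent of $\Psi$. We take its endpoint for ${\bf v}'$.
\endproof

\section{Opening a gap at a given energy}\label{Sgap}

We use Proposition \ref{rescale} to make a long block of layers almost opaque. We first need a solution that does not decay across the block and carries no class in $K_1$.

\subsection{The role of the monodromy}

\begin{lem}\label{frame}
Let ${\bf v}$ be $16$-periodic and $T_n=S(v_{16n-1})\cdots S(v_0)$. There is $c>0$ such that, for every $n$, some normalized trivial Lagrangian frame $\Psi$ satisfies $(T_n\Psi)^*(T_n\Psi)\geq c^2$.
\end{lem}

\proof Let $L=(1+\sup\|v_k\|)^{16}$, and choose $c\in(0,1/2)$ with $R^2:=(1-c)/c>L^4$.

We use the unitary change of coordinates $(x;y)\mapsto2^{-1/2}(x-iy;x+iy)$. In these coordinates $\cG$ is the group preserving $\diag(1,-1)$, and a unitary $u$ corresponds to the normalized frame $\Psi_u=2^{-1/2}(1;u)$. For $T\in\cG$ we have $T_{11}T_{11}^*=1+T_{12}T_{12}^*$. So $\rho(T)=T_{11}^{-1}T_{12}$ is defined and has norm less than one. The two entries of a Lagrangian frame have the same modulus, which gives, for $\rho=\rho(T)$,
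\begin{equation}\label{growth}
(T\Psi_u)^*(T\Psi_u)=(1+\rho u)^*(1-\rho\rho^*)^{-1}(1+\rho u).
\end{equation}
We take $T=T_n$ and distinguish two cases.

Suppose first that $\rho\rho^*\geq(1-2c)^2$. Write $\rho=su^*$ with $s=(\rho\rho^*)^{1/2}$ and $u$ unitary. The expression \eqref{growth} equals $(1+s)(1-s)^{-1}\geq R^2$ for $\Psi_u$, and is at most $R^{-2}$ for $\Psi_{-u}$. It suffices to show that $[u]=0$.

Let $g,g'\in\cG$ have norm at most $L$, and set $T'=gTg'$ and $Y_\pm=g'^{-1}\Psi_{\pm u}$. The matrix $(Y_+,Y_-)$ is invertible, and
\begin{align*}
Y_+^*(T'^*T'-1)Y_+&\geq R^2L^{-2}-L^2>0,\\
Y_-^*(T'^*T'-1)Y_-&\leq L^2R^{-2}-L^{-2}<0.
\end{align*}
By taking a Schur complement we see that $T'^*T'-1$ is invertible. Its second column is $2(T_{11}'^*;T_{12}'^*)T_{12}'$. Hence $T_{12}'$ and $\rho(T')$ are invertible.

By periodicity, $\alpha^{16}(T)=gTg'$ with $g=S(v_{16n+15})\cdots S(v_{16n})$ and $g'=T_1^{-1}$. Both are joined to the identity through elements of norm at most $L$. So $\rho$ and $\alpha^{16}(\rho)$ are homotopic through invertible elements. Since $\varphi^{16}$ fixes no nonzero vector, $[\rho]=0$ and $[u]=0$.

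Suppose now that $\rho\rho^*$ has spectrum below $(1-2c)^2$. By (A3) we can find an invertible element $su^*$ within $c$ of $\rho$, with $u$ unitary and $s\geq0$ having spectrum below $1-2c$. Choose a nonzero projection $q$ in the hereditary subalgebra generated by $(1-2c-s)_+$. By (A3) there is a unitary $u'\in q\cA q+(1-q)$ with $[u']=-[u]$.

In the bidual, $u'$ commutes with the spectral projection of $s$ for $[0,1-2c)$, and it is the identity on the complement. Therefore $1+su'$ is bounded below by $2c$, and $1+\rho uu'$ is bounded below by $c$. By \eqref{growth}, the trivial frame $\Psi_{uu'}$ has the required property.
\endproof

\subsection{Dirichlet boundary conditions}

\begin{lem}\label{detune}
For $M>0$ and $0<\delta<1$ there is a constant $C$ with the following property. Given a normalized trivial Lagrangian frame $(x;y)$ and $v\in\cA_\sa$ with $\|v\|\leq M$, there is $v'\in\cA_\sa$ with $\|v'-v\|\leq\delta$ such that $v'x-y$ has an inverse of norm at most $C$.
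\end{lem}

\proof Assume first that $x$ is invertible. Then $h=yx^{-1}$ is self-adjoint and $(x^{-1})^*x^{-1}=1+h^2$. By \eqref{push} we can choose $v'$ with $|v'-h|\geq\delta/2$. This gives
\begin{align*}
\|(v'x-y)^{-1}\|&=\|(1+h^2)^{1/2}(v'-h)^{-1}\|\\
&\leq\|(v'-h)^{-1}\|+\|h(v'-h)^{-1}\|\leq1+2(M+2)/\delta .
\end{align*}
In general, up to a unitary on the right, $(x;y)=(\frac{1+u}{2};\frac{u-1}{2i})$ with $[u]=0$. By (A3) and (A4) it is a limit of normalized frames with invertible first entry. The bound above does not depend on the approximating frame, so twice this bound holds for $(x;y)$.
\endproof

\subsection{Periodic sequences with a gap}

\begin{prop}\label{periodic}
Let $v\in\cA_\sa$ and $0<\delta<1$. For every sufficiently large $p$ there is a $p$-periodic sequence ${\bf v}$, with $\|v_k-\alpha^k(v)\|\leq2\delta$ for all $k$, such that $\cL({\bf v})$ is invertible.
\end{prop}

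\proof We choose $v_k$ first for $2\leq k\leq p-2$, then for $k=1$ and $k=p-1$, and finally for $k=0$.

Perturb $(\alpha^2(v),\dots,\alpha^{17}(v))$ by at most $\delta$ to a tuple to which Proposition \ref{rescale} applies, and extend it $16$-periodically. The successive groups of sixteen terms are images of the first under automorphisms, so the proposition holds for all of them with the same $\kappa$.

Write $p-3=16n+r$ with $0\leq r<16$. Let $\Psi$ be the frame given by Lemma \ref{frame} for the first $n$ groups. We apply Proposition \ref{rescale} to each of these groups in turn, with the image of $\Psi$ that arrives at that group. This multiplies the outgoing frame by $e^{n\kappa}$. The $r$ remaining factors have bounded inverses. Thus the perturbed matrix $T=S(v_{p-2})\cdots S(v_2)$ satisfies
$$ T\Psi=\Psi'M,\qquad M\geq R_p, $$
where $\Psi'$ is a normalized trivial frame, $M\in\cA$ is positive, and the numbers $R_p$ tend to infinity with $p$.

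Set $K=(\Psi,J\Psi)$ and $K'=(\Psi',J\Psi')$. The matrix $K'^*TK$ lies in $\cG$ and has first column $(M;0)$, so
$$ K'^*TK=\begin{pmatrix}M&Mh\\0&M^{-1}\end{pmatrix} $$
with $h=h^*$. It follows that
$$ \|T-\Psi'M'\,\Xi^*\|\leq R_p^{-1}, $$
where $M'=M(1+h^2)^{1/2}$ and $\Xi=K(1;h)(1+h^2)^{-1/2}$. We have $\|M'^{-1}\|\leq R_p^{-1}$. The frame $\Xi$ is normalized, and it is trivial because it is homotopic to $\Psi$. The frame $\diag(1,-1)\Xi$ is also trivial, since its unitary is $u(\Xi)^*$.

By Lemma \ref{detune} we can choose $v_{p-1}$ and $v_1$ so that $(v_{p-1},-1)\Psi'$ and $\Xi^*(v_1;1)$ have inverses bounded independently of $p$. Then
$$ D=(v_{p-1},-1)\,T\,(v_1;1) $$
is invertible for large $p$, with $\|D^{-1}\|=O(R_p^{-1})$. We take $p$ so large that $\|D^{-1}\|<\delta/4$.

The element $D$ is the value $\psi_p$ of the solution with $\psi_0=0$ and $\psi_1=1$. Hence the compression of $\cL({\bf v})$ to the sites $1,\dots,p-1$ is invertible, and its inverse $G$ has $G_{1,p-1}=D^{-1}$.

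We extend $p$-periodically. The Schur complement of $\cL({\bf v})$ on the sites $p\Z$ is tridiagonal. Its off-diagonal entries have norm $\|D^{-1}\|$, and its diagonal entries are the images under the powers of $\alpha^p$ of
$$ X=v_0-G_{1,1}-\alpha^{-p}(G_{p-1,p-1}). $$
By \eqref{push} we can choose $v_0$ within $\delta$ of $v$ so that $|X|\geq\delta/2>2\|D^{-1}\|$. Then the Schur complement is invertible, and so is $\cL({\bf v})$.
\endproof

Combining this with Lemma \ref{transfer}, we obtain the following result.

\begin{thm}\label{dense}
The set of $v\in\cA_\sa$ for which $\cL_v$ is invertible is dense in $\cA_\sa$.
\end{thm}

\section{The labels of the gaps}\label{Slabels}

To reach a prescribed label we approximate it from below, and then move across the gap a set of states whose trace is exactly the difference. For this to be a small perturbation, the diagonal Green function has to be large.

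\subsection{Large Green functions}

We use the following identity. If $\cL$ has inverse $G$ and $Y\geq0$, then $\cL+Y$ is invertible exactly when $1+Y^{1/2}GY^{1/2}$ is, and in that case
\begin{equation}\label{BS}
(\cL+Y)^{-1}=G-GY^{1/2}(1+Y^{1/2}GY^{1/2})^{-1}Y^{1/2}G .
\end{equation}

\begin{lem}\label{resonance}
Suppose that $\cL_v$ is invertible and has spectrum in $(-\delta,0)$. Then there is $v'$ with $\|v'-v\|\leq\delta$ such that $\cL_{v'}$ is invertible and $\E(\cL_{v'}^{-1})$ has spectrum below $-2/(3\delta)$.
\end{lem}

\proof Let $G=\cL_v^{-1}$, and let $P_j$ be the projection of $\ell^2(\Z,\cA)$ onto the sites $1,\dots,j$. The operator $G$ has spectrum below $-1/\delta$, hence so does its compression to some finite interval. By covariance we can take this compression to be $P_lGP_l$.

Raise the potential continuously by $\delta$, first at site $1$, then at site $2$, and so on. This gives a path of operators $Y$ from $0$ to $\delta P_l$. Along it the minimum of the spectrum of $1+Y^{1/2}GY^{1/2}$ passes from $1$ to a negative value. So there is a first point where $\cL_v+Y$ is not invertible. Suppose that it occurs when site $j$ has been raised by $s\in(0,\delta]$. Then $\cL_v+\delta P_{j-1}$ has an inverse $G'$, and $1+sG'_{jj}$ is not invertible. Thus $G'_{jj}$ has spectrum in $(-\infty,-1/\delta]$.

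Let $Y_p$ be the sum of the translates of $\delta P_{j-1}$ by $p\Z$. The operator $G$ is a norm limit of polynomials in $\cL_v$, which are band matrices. So, as $p\to\infty$, the part of $1+Y_p^{1/2}GY_p^{1/2}$ that couples different translates tends to zero in norm. The diagonal blocks are images of the invertible matrix $1+\delta P_{j-1}GP_{j-1}$ under automorphisms. By \eqref{BS}, the $p$-periodic operator $\cL_v+Y_p$ is invertible for large $p$, and the $(j,j)$ entry of its inverse tends to $G'_{jj}$. The result follows from Lemma \ref{transfer}.
\endproof

\subsection{Changing the label}

\begin{lem}\label{tune}
Given $M,\delta,c>0$, there is $\eta_0>0$ with the following property. Suppose that $\|v\|\leq M$, that $G=\cL_v^{-1}$ exists with $\|G\|\leq M$, and that the spectral projection of $\E(G)$ for $(-\infty,-2/(3\delta))$ has trace at least $c$. Then, for every $\eta\in(\Z+\Z\theta)\cap(0,\eta_0)$, there is a projection $e\in\cA$ such that $\cL_{v+4\delta e}$ is invertible and
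$$ \nu(v+4\delta e)=\nu(v)+\eta . $$
\end{lem}

\proof There is $n$, depending only on $M$ and $\delta$, such that $G$ is within $1/(24\delta)$ of a polynomial in $\cL_v$ of degree less than $n$. Take $e_0\in\cF$ as in Proposition \ref{towers}. Since $e_0xW^ke_0=0$ for $x\in\cA$ and $0<|k|<n$, we have
$$ \|e_0Ge_0-e_0\E(G)\|\leq1/(12\delta). $$
By (A1) there is a projection $q\in\cA$, dominated by the given spectral projection, with $\tau(q)\geq c/2$. By \eqref{indep} the projection $qe_0$ has trace at least $c/2n$, and
$$ (qe_0)G(qe_0)\leq-\frac{7}{12\delta}\,qe_0 . $$
Passing to representatives, we find a projection $e'\in\cA$ with $\tau(e')>c/3n$ and $e'Ge'\leq-e'/(2\delta)$. We set $\eta_0=c/3n$, and use (A2) to choose $e\leq e'$ with $\tau(e)=\eta$.

In the corner of $M_2(\cB)$ defined by $1\oplus e$, the matrix
$$ \begin{pmatrix}\cL_v&e\\e&-e/(4\delta)\end{pmatrix} $$
is congruent to each of
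$$ \cL_v\oplus\Big(-\frac{e}{4\delta}-eGe\Big)\qquad\text{and}\qquad\cL_{v+4\delta e}\oplus\Big(-\frac{e}{4\delta}\Big). $$
We have $-e/(4\delta)-eGe\geq e/(4\delta)$, so the first of these is invertible, and hence so is the second. Congruent invertible self-adjoint elements have positive spectral projections of the same trace. This gives $\nu(v+4\delta e)=\nu(v)+\tau(e)$.
\endproof

\subsection{All the gaps are open}

\begin{prop}\label{label}
For every $\ell\in(\Z+\Z\theta)\cap(0,1)$, the set of $a\in\cA_\sa$ for which $\cH_a$ has a gap with label $\ell$ is open and dense.
\end{prop}

\proof The set is open, because the spectral projection at a point of a gap varies continuously and nearby projections have the same trace.

Suppose that $\cH_a$ has no gap with label $\ell$, and let $E$ be the least number with $N_a(E)\geq\ell$. Since $\tau$ is faithful, $N_a$ cannot equal $\ell$ on an interval. Thus $N_a(E-s)<\ell<N_a(E+s)$ for every $s>0$. Write $E-\cH_a=\cL_v$ and fix $\delta>0$.

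By Theorem \ref{dense} there are $v_\pm$ within $\delta/8$ of $v\pm\delta/4$ with $\cL_{v_\pm}$ invertible. By monotonicity, $\nu(v_-)<\ell<\nu(v_+)$. Since $v_+\leq v_-+3\delta/4$, the operator $\cL_{v_-}$ has spectrum in $(-\delta,0)$. We apply Lemma \ref{resonance} to $v_-$ and obtain $v'$.

If $\nu(v')=\ell$, then $v'$ is the required approximation. Otherwise, let $v''$ be one of $v_\pm$, chosen so that $\ell$ lies strictly between $\nu(v')$ and $\nu(v'')$. Both are within $2\delta$ of $v$, and
$$ \ell=t_0\nu(v')+(1-t_0)\nu(v'')\qquad\text{with }0<t_0<1. $$

Let $p_t\in\cF$ be an invariant projection of trace $t$, as in Proposition \ref{towers}. It commutes with $\cB$. So, for $u_t=p_tv'+(1-p_t)v''$ and any continuous function $f$, we have
$$ f(\cL_{u_t})=p_tf(\cL_{v'})+(1-p_t)f(\cL_{v''}). $$
In particular $\cL_{u_t}$ has an inverse bounded independently of $t$, and
$$ \E(\cL_{u_t}^{-1})=p_t\E(\cL_{v'}^{-1})+(1-p_t)\E(\cL_{v''}^{-1}). $$
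By \eqref{indep} we have $\nu(u_t)=t\nu(v')+(1-t)\nu(v'')$.

Let $t$ tend to $t_0$ from the side on which $\nu(u_t)<\ell$, and choose a suitable representative of $u_t$ for each $t$. We obtain $u^{(i)}\in\cA_\sa$ within $2\delta$ of $v$, such that the $\cL_{u^{(i)}}$ have uniformly bounded inverses $G^{(i)}$ and $\nu(u^{(i)})$ tends to $\ell$ from below.

Choose a continuous function $0\leq f\leq1$ supported in $(-\infty,-2/(3\delta))$ with $c'=\tau(f(\E(\cL_{v'}^{-1})))>0$. By \eqref{indep} the representatives can be chosen so that also $\tau(f(\E(G^{(i)})))\geq t_0c'/2$. Thus Lemma \ref{tune} applies to all the $u^{(i)}$ with the same $\eta_0$.

By \eqref{range}, the positive number $\eta=\ell-\nu(u^{(i)})$ lies in $\Z+\Z\theta$, and it is less than $\eta_0$ for large $i$. Lemma \ref{tune} gives $u$ with $\|u-v\|\leq6\delta$ such that $\cL_u$ is invertible and $\nu(u)=\ell$. For the potential $a+v-u$, the energy $E$ lies in a gap with label $\ell$.
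\endproof

\proof[Proof of Theorem \ref{main}] By Proposition \ref{label} and Baire's theorem, all the labels occur for $a$ in a dense $G_\delta$ set. Recall that the labels are dense in $(0,1)$. An isolated point of the spectrum would give a jump of $N_a$, and the labels inside the jump could not occur. On an interval contained in the spectrum $N_a$ would be strictly increasing, and the labels strictly between its values at the two ends could not occur. Hence the spectrum is perfect and nowhere dense.
\endproof

The effective potentials of \cite{Mar} are taken in the twisted group ring. Since the finite linear combinations of the $R_\lambda$ are dense in $\cA$, Proposition \ref{label} also shows that for such potentials no label in \eqref{range} can be excluded.

\begin{cor}
For every finite subset $\Delta$ of $(\Z+\Z\theta)\cap(0,1)$ and every $\delta>0$, there is a self-adjoint finite sum $a=\sum a_\lambda R_\lambda$ with $\|a\|<\delta$ such that every point of $\Delta$ is the label of a gap of $\cH_a$.
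\end{cor}

\end{document}
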